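# A short proof of the discretization theorem for quasi-Banach coorbit spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the atomic decomposition theorem of Kempka, Schäfer and Ullrich for coorbits of quasi-Banach function spaces. The dual family is defined by one Neumann series on $L^2$. Taking absolute values in that series gives a pointwise bound for the dual family, and the theorem follows from this bound by integration. No operator is inverted on a coorbit space, and no structure theory of such spaces is used. The proof also replaces the original smallness condition by the optimal condition $\delta\le1$.

## 1. The theorem

**The frame.** Let $(X,\mu)$ be a $\sigma$-finite measure space, and write $dx$ for $d\mu(x)$. Let $(\varphi_x)_{x\in X}$ be a continuous Parseval frame in a separable Hilbert space $\mathcal H$. This means that
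$$Vf(x)=\langle f,\varphi_x\rangle$$
defines an isometry $V:\mathcal H\to L^2$. The projection $R=VV^*$ has the kernel $R(x,y)=V\varphi_y(x)$. Expansion in an orthonormal basis shows that this kernel is jointly measurable.

**Spaces and kernels.** Let $Y$ be a quasi-Banach space of measurable functions on $X$, with $\|F+G\|_Y\le C(\|F\|_Y+\|G\|_Y)$. Assume that $Y$ is *solid*: if $F$ is measurable, $G\in Y$ and $|F|\le|G|$ a.e., then $F\in Y$ and $\|F\|_Y\le\|G\|_Y$.

Fix a measurable weight $\nu:X\to[1,\infty)$. The spaces $L^1_\nu$ and $L^\infty_{1/\nu}$ have norms $\|F\nu\|_1$ and $\|F/\nu\|_\infty$. Put $m(x,y)=\max\{\nu(x)/\nu(y),\nu(y)/\nu(x)\}$.

We identify a measurable kernel $P:X\times X\to[0,\infty]$ with its integral operator, so $PQ$ denotes composition. Set $P^t(x,y)=P(y,x)$ and
$$
\|P\|_{\mathcal A}=\max\Big\{\operatorname*{ess\,sup}_x\int P(x,y)m(x,y)\,dy,\ \operatorname*{ess\,sup}_y\int P(x,y)m(x,y)\,dx\Big\},
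$$
$$
[P]=\max\big\{\|P\|_{\mathcal A},\ \|P\|_{Y\to Y},\ \|P^t\|_{Y\to Y}\big\}.
$$
By Tonelli's theorem and Schur's test, $\|P\|_{\mathcal A}$ bounds the operator norms of $P$ and $P^t$ on $L^1_\nu$, $L^\infty_{1/\nu}$ and $L^2$. Moreover,
$$[P^t]=[P],\qquad [PQ]\le[P][Q],\qquad [P+Q]\le C([P]+[Q]).$$

**The coorbit space.** We assume throughout:

- **(A)** $\|\varphi_x\|\lesssim\nu(x)$ and $\||R|\|_{\mathcal A}<\infty$.
- **(B)** $\|Vh\|_{L^\infty_{1/\nu}}\lesssim\|Vh\|_Y$ for all $h\in\mathcal H$ with $Vh\in Y$.

Let $\mathcal H^1=\{v\in\mathcal H:Vv\in L^1_\nu\}$, with norm $\|Vv\|_{L^1_\nu}$. Let $\mathcal H^\infty$ be the space of bounded conjugate-linear functionals on $\mathcal H^1$. By (A), $\varphi_x\in\mathcal H^1$ for a.e. $x$, and the inner product embeds $\mathcal H$ in $\mathcal H^\infty$. Thus $Vf(x)=\langle f,\varphi_x\rangle$ is defined a.e. for $f\in\mathcal H^\infty$. Set
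$$
\operatorname{Co}Y=\{f\in\mathcal H^\infty:Vf\in Y\},\qquad \|f\|_{\operatorname{Co}Y}=\|Vf\|_Y .
$$

**The covering.** Let $(U_i)_{i\in I}$ be a countable measurable covering of $X$. Write $\mu_i=\mu(U_i)$ and $\chi_i=\chi_{U_i}$, and assume
$$
0<\mu_i<\infty,\qquad \chi_i\in Y,\qquad \sum_i\chi_i\le\sigma<\infty. \tag{1}
$$
The sequence spaces $Y^\flat$ and $Y^\natural$ are defined by the quasi-norms
$$
\|\lambda\|_\flat=\Big\|\sum_i|\lambda_i|\chi_i\Big\|_Y,\qquad 
\|\lambda\|_\natural=\|(\lambda_i/\mu_i)\|_\flat .
$$
Finally, let $\Gamma:X\times X\to\mathbb C$ satisfy $|\Gamma|=1$, and let $\omega$ be a measurable kernel such that
$$
|R(x,y)-\Gamma(y,z)R(x,z)|\le\omega(x,y)\qquad(x\in X,\ i\in I,\ y,z\in U_i). \tag{2}
$$
The smallest function satisfying (2) is the usual *oscillation kernel*. We do not assume that $\Gamma$ is measurable.

**Theorem 1.** *Suppose that $[\,|R|\,]<\infty$ and $[\omega]<1$. Choose any points $x_i\in U_i$ and put $\varphi_i=\varphi_{x_i}$. Then $\varphi_i\in\mathcal H^1\cap\operatorname{Co}Y$, and there are $\psi_i\in\mathcal H^1\cap\operatorname{Co}Y$ with the following properties.*

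*(i) Analysis. For $f\in\mathcal H^\infty$, the conditions $f\in\operatorname{Co}Y$, $(\langle f,\varphi_i\rangle)\in Y^\flat$ and $(\langle f,\psi_i\rangle)\in Y^\natural$ are equivalent, and*
$$
\|f\|_{\operatorname{Co}Y}\asymp\|(\langle f,\varphi_i\rangle)\|_\flat\asymp\|(\langle f,\psi_i\rangle)\|_\natural .
$$

*(ii) Synthesis. For $\lambda\in Y^\natural$ and $\lambda\in Y^\flat$, respectively,*
$$
\Big\|\sum_i\lambda_i\varphi_i\Big\|_{\operatorname{Co}Y}\lesssim\|\lambda\|_\natural,\qquad
\Big\|\sum_i\lambda_i\psi_i\Big\|_{\operatorname{Co}Y}\lesssim\|\lambda\|_\flat .
$$
*The series converge unconditionally in the weak-star topology of $\mathcal H^\infty$. If the finite sequences are dense in $Y^\natural$, they converge unconditionally in $\operatorname{Co}Y$.*

*(iii) Reconstruction. For every $f\in\mathcal H^\infty$, with unconditional weak-star convergence,*
$$
f=\sum_i\langle f,\psi_i\rangle\varphi_i=\sum_i\langle f,\varphi_i\rangle\psi_i .
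$$

**Relation to the original statement.** Theorem 1 contains the main discretization theorem [KSU, Theorem 2.48]. The hypotheses there translate as follows.

- The space $X$ is locally compact and $\sigma$-compact, $\mu$ is a Radon measure of full support, $Y$ is rich, and the covering is admissible. These assumptions give $\sigma$-finiteness, countability of $I$, and (1).
- Property $F(\nu,Y)$ includes (A) and the continuous embedding $R(Y)\hookrightarrow L^\infty_{1/\nu}$. The embedding gives (B), since $Vh=RVh$.
- Property $D(\delta,\nu,Y)$ adds exactly $[\,|R|\,]<\infty$ and $[\omega]<\delta$, for the oscillation kernel $\omega$.
- The number $\delta$ is required to satisfy
$$
\delta C\big((1+C)[\,|R|\,]+\delta C\big)\le1. \tag{3}
$$

Condition (3) implies $\delta\le1$, which is all we need. If $\mathcal H\ne0$, then $[\,|R|\,]\ge1$, so (3) even forces $\delta\le\sqrt2-1$.

## 2. Previous work and what is new

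Coorbit discretization is due to Feichtinger and Gröchenig [FG, G] for integrable group representations. Rauhut [R] considered quasi-Banach spaces in the group setting. Fornasier and Rauhut [FR] removed the group in the Banach case. Their theory was extended in [RU] and in [HB], which introduced the phase $\Gamma$.

To my knowledge, the proof in [KSU] is the only previous one in the present generality. Later work without a group [HV1, HV2] builds on it and simplifies the verification of its hypotheses. That proof rests on the Riemann-sum operator
$$U_\Phi F=\sum_i c_iF(x_i)R(\cdot,x_i).$$

Two other approaches are relevant, although neither covers Theorem 1.

- For groups, the simplest quasi-Banach treatment I know is that of van Velthoven and Voigtlaender [VV], following their work with Romero [RVV]. They construct a dual frame of *molecules* in Hilbert space and then extend the expansion. Their bound on the dual frame uses almost tight frames and a local holomorphic calculus for convolution-dominated operators.
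- For reproducing kernel subspaces of $L^p(\mathbb R^d)$, $1\le p\le\infty$, Nashed and Sun [NS, Section 3] reconstruct from samples by an approximation-projection iteration whenever an oscillation norm is less than one. Such iterations go back to Feichtinger and Gröchenig.

I borrow the molecule strategy from the first approach (see also [FJ, GP]). The operator $K$ below and the identity $KR=K$ appear in [NS], up to sign and phase. The elementary inequalities (8) and (9) are those behind [KSU, Lemmas 2.36 and 2.38]; they are proved again here.

**What is new** is the resulting proof of the general theorem. Its key point is that the approximation-projection series, bounded term by term, already makes the dual family a family of molecules. This needs neither a group nor a functional calculus. The two families can then be treated by a single lemma. The table shows what this removes.

| Ingredient of the proof in [KSU] | Here |
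|---|---|
| Completeness of $\mathcal H^1$, Bochner measurability of the frame, Bochner integration | Replaced by one use of Hahn–Banach |
| $R^2=R$ on $Y$, the isomorphism $\operatorname{Co}Y\cong R(Y)$, completeness of $\operatorname{Co}Y$ | Not needed |
| Construction of $U_\Phi$ and two error estimates through an auxiliary operator | One bound, $\lvert KF\rvert\le\omega^t\lvert F\rvert$ |
| Inversion on $R(Y)$, $R(L^1_\nu)$ and $R(L^\infty_{1/\nu})$ | One inversion on $L^2$ and a positive geometric series |
| Self-adjointness and weak-star continuity of the inverse | Not needed |

The proof occupies Sections 3–5 and uses only textbook measure theory and functional analysis. Section 6 shows that the range $\delta\le1$ is optimal. It also deduces the second discretization theorem of [KSU].

## 3. The dual family

Call a kernel $P\ge0$ an *envelope* of a family $(h_i)_{i\in I}\subset\mathcal H$ if
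$$
|Vh_i(x)|\le P(x,y)\qquad(x\in X,\ i\in I,\ y\in U_i).
$$

**Proposition 2.** *If $\|\omega\|_{\mathcal A}<1$, there are $\psi_i\in\mathcal H$ such that*
$$
f=\sum_i\langle f,\varphi_i\rangle\psi_i\qquad(f\in\mathcal H). \tag{4}
$$
*The families $(\varphi_i)$ and $(\psi_i/\mu_i)$ have the respective envelopes*
$$
M=|R|+\omega,\qquad N=\sum_{n\ge0}|R|\,(\omega^t)^nM .
$$

*Proof.* By (2),
$$
|R(x,z)|\le M(x,y)\qquad(y,z\in U_i). \tag{5}
$$
Taking $z=x_i$ gives the first envelope.

Partition $X$ into measurable, possibly empty, sets $E_i\subset U_i$. Choose a measurable function $\gamma$ with $|\gamma|=1$ such that, for every $i$ and $y\in E_i$, the vector $e_y=\varphi_y-\gamma(y)\varphi_i$ satisfies
$$
|Ve_y|\le\omega(\cdot,y)\quad\text{a.e.} \tag{6}
$$
By (2), the choice $\gamma(y)=\Gamma(y,x_i)$ works if it is measurable. The general case is settled just after this proof.

For $F\in L^2$ define
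$$
KF(y)=\langle V^*F,e_y\rangle=\int F\,\overline{Ve_y}\,d\mu .
$$
By (6), $|KF|\le\omega^t|F|$, so $\|K\|_{L^2\to L^2}<1$. Put $b_i=\overline\gamma\,\chi_{E_i}\in L^2$. Since $KVf(y)=\langle f,e_y\rangle$, we have the pointwise identity
$$
(1-K)Vf=\sum_i\langle f,\varphi_i\rangle\, b_i\qquad(f\in\mathcal H). \tag{7}
$$
The left side is in $L^2$ and the $b_i$ live on disjoint sets, so the series converges in $L^2$. Applying $V^*(1-K)^{-1}$ to (7) gives (4) with
$$
\psi_i=V^*(1-K)^{-1}b_i .
$$

Since $V^*R=V^*$, we also have $KR=K$. Therefore
$$
V\psi_i=\sum_{n\ge0}RK^nRb_i .
$$
This holds at every point, because convergence in $\mathcal H$ implies pointwise convergence of the transforms. For $y\in U_i$, inequality (5) gives $|Rb_i|\le\mu_iM(\cdot,y)$. Taking absolute values term by term yields $|V\psi_i|\le\mu_iN(\cdot,y)$. ∎

*Choice of $\gamma$ when $\Gamma$ is not measurable.* For $y\in E_i$ and $t\in[0,2\pi]$, let
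$$
d(y,t)=\big\|\big(|V\varphi_y-e^{\sqrt{-1}\,t}V\varphi_i|-\omega(\cdot,y)\big)_+\big\|_{L^2}.
$$
This function is measurable in $y$ and Lipschitz in $t$. By (2), $d(y,\cdot)$ has a zero. Its least zero $t(y)$ is measurable: for $0\le s\le2\pi$, we have $t(y)\le s$ exactly when $\inf_{t\in\mathbb Q\cap[0,s]}d(y,t)=0$. Take $\gamma(y)=e^{\sqrt{-1}\,t(y)}$.

## 4. Two elementary facts

The first fact is a form of the familiar Riesz–Fischer property of solid spaces. It is our only use of the completeness of $Y$.

**Lemma 3.** *If $P_n\ge0$ and $[P_n]\lesssim\theta^n$ with $0<\theta<1$, then $[\sum_{n\ge0}P_n]<\infty$.*

*Proof.* The $\mathcal A$-norm is countably subadditive by monotone convergence. For the two operator norms, it suffices to apply the following claim to suitable multiples of $P_n|F|$ and $P_n^t|F|$.

*If $F_n\ge0$ and $\|F_n\|_Y\le\theta^n$, then the pointwise sum $\sum F_n$ lies in $Y$, with a bound depending only on $C$ and $\theta$.*

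Splitting the sum into residue classes modulo $k$ replaces $\theta$ by $\theta^k$. We may therefore assume $C\theta<1$. Then
$$
\|F_a+\dots+F_b\|_Y\le\sum_{n=a}^bC^{\,n-a+1}\theta^n\le\frac{C\theta^a}{1-C\theta}.
$$
So the partial sums $S_n$ converge in $Y$ to some $S$ with $\|S\|_Y\le C^2/(1-C\theta)$. For $l\ge n$ we have $(S_n-|S|)_+\le|S_l-S|$. Letting $l\to\infty$ and using solidity gives $S_n\le|S|$ a.e. Hence $\sum F_n\le|S|$ a.e., which proves the claim. ∎

The second fact is a standard duality argument.

**Lemma 4.** *If $f\in\mathcal H^\infty$, then $Vf\in L^\infty_{1/\nu}$ and*
$$\langle f,v\rangle=\int Vf\,\overline{Vv}\,d\mu\qquad(v\in\mathcal H^1).$$

*Proof.* The map $V$ embeds $\mathcal H^1$ isometrically in $L^1_\nu$. By Hahn–Banach and $L^1$–$L^\infty$ duality, there is $F\in L^\infty_{1/\nu}$ with $\langle f,v\rangle=\int F\,\overline{Vv}\,d\mu$ for all $v\in\mathcal H^1$. Taking $v=\varphi_x$ gives $Vf=RF$ a.e., so $Vf$ is measurable and belongs to $L^\infty_{1/\nu}$.

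Since $|R|\,|F|\in L^\infty_{1/\nu}$, Fubini's theorem applies and gives
$$
\int RF\,\overline{Vv}\,d\mu=\int F\,\overline{RVv}\,d\mu=\int F\,\overline{Vv}\,d\mu=\langle f,v\rangle .\qquad∎
$$

## 5. From envelopes to the theorem

**Lemma 5.** *Let $(h_i)$ have an envelope $P$ with $\|P\|_{\mathcal A}<\infty$. Then $h_i\in\mathcal H^1$, and the following hold.*

*(a) If $P^t$ is bounded on $Y$, then $\|(\langle f,h_i\rangle)\|_\flat\lesssim\|f\|_{\operatorname{Co}Y}$ for $f\in\operatorname{Co}Y$.*

*(b) If $P$ is bounded on $Y$ and $\lambda\in Y^\natural$, then $\sum\lambda_ih_i$ converges unconditionally weak-star to some $f\in\operatorname{Co}Y$, with $\|f\|_{\operatorname{Co}Y}\lesssim\|\lambda\|_\natural$. In particular, $h_i\in\operatorname{Co}Y$. If the finite sequences are dense in $Y^\natural$, the series converges unconditionally in $\operatorname{Co}Y$.*

*(c) Let $(g_i)$ have an envelope $Q$ with $\|Q\|_{\mathcal A}<\infty$. If*
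$$
\langle f,v\rangle=\sum_i\mu_i\langle f,g_i\rangle\langle h_i,v\rangle \tag{E}
$$
*holds for all $f,v\in\mathcal H$, then it holds, with absolute convergence, for all $f\in\mathcal H^\infty$ and $v\in\mathcal H^1$.*

*Proof.* We have $P(\cdot,y)\in L^1_\nu$ for a.e. $y$, and hence for some $y\in U_i$. Thus $h_i\in\mathcal H^1$.

For $f\in\mathcal H^\infty$ and $y\in U_i$, Lemma 4 gives $|\langle f,h_i\rangle|\le (P^t|Vf|)(y)$. Therefore
$$
\sum_i|\langle f,h_i\rangle|\chi_i\le\sigma\,P^t|Vf|. \tag{8}
$$
Averaging the envelope inequality over $y\in U_i$ gives $|Vh_i|\le\mu_i^{-1}P\chi_i$. Hence, for any sequence $\lambda$,
$$
\sum_i|\lambda_i||Vh_i|\le P\Big(\sum_i|\lambda_i|\mu_i^{-1}\chi_i\Big). \tag{9}
$$

(a) Take the $Y$-quasi-norm in (8).

(b) Let $G$ be the right side of (9), so that $\|G\|_Y\lesssim\|\lambda\|_\natural$. The series $F=\sum\lambda_iVh_i$ converges absolutely a.e., and $|F|\le G$.

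For finite $J\subset I$, put $f_J=\sum_{i\in J}\lambda_ih_i$. Since $|Vf_J|\le G$, assumption (B) gives $|Vf_J|\lesssim\|G\|_Y\,\nu$ a.e., uniformly in $J$. Thus $F\in L^\infty_{1/\nu}$, and
$$\langle f,v\rangle:=\int F\,\overline{Vv}\,d\mu$$
defines an element $f\in\mathcal H^\infty$. By dominated convergence, $\langle f_J,v\rangle\to\langle f,v\rangle$ for all $v\in\mathcal H^1$, along any enumeration of $I$. Taking $v=\varphi_x$ shows that $Vf=F$ a.e. Hence $\|f\|_{\operatorname{Co}Y}\le\|G\|_Y$. The unit sequences lie in $Y^\natural$ by (1), so $h_i\in\operatorname{Co}Y$.

If $\lambda'$ is a finite sequence and $J$ contains its support, then the bound just proved gives
$$
\|f-f_J\|_{\operatorname{Co}Y}\lesssim\|\lambda\chi_{I\setminus J}\|_\natural\le\|\lambda-\lambda'\|_\natural .
$$
This proves the last assertion.

(c) Fix $v\in\mathcal H^1$. Taking $f=\varphi_x$ in (E) gives the pointwise identity
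$$
\overline{Vv}=\sum_i\mu_i\langle h_i,v\rangle\,\overline{Vg_i}.
$$
By (9) for $(g_i)$ and (8) for $(h_i)$, the sum of the absolute values of the terms is at most $\sigma\,QP^t|Vv|\in L^1_\nu$. For $f\in\mathcal H^\infty$, we may therefore multiply by $Vf\in L^\infty_{1/\nu}$ and integrate term by term. By Lemma 4, the result is (E). ∎

**Proof of Theorem 1.** Take $\psi_i$ from Proposition 2 and put $k_i=\psi_i/\mu_i$. We have $[M]<\infty$ and
$$[\,|R|(\omega^t)^nM\,]\le[\,|R|\,]\,[\omega]^n\,[M].$$
Lemma 3 gives $[N]<\infty$. So all of Lemma 5 applies to both $(\varphi_i)$ and $(k_i)$. In particular, both families lie in $\mathcal H^1\cap\operatorname{Co}Y$.

Part (b) gives (ii), because $\lambda_i\psi_i=\mu_i\lambda_ik_i$ and $\|(\mu_i\lambda_i)\|_\natural=\|\lambda\|_\flat$.

By (4), identity (E) holds on $\mathcal H$ for $(g_i,h_i)=(\varphi_i,k_i)$. Conjugating it and exchanging $f$ and $v$ shows that it also holds for $(g_i,h_i)=(k_i,\varphi_i)$. Part (c) gives both expansions in (iii).

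For $f\in\operatorname{Co}Y$, part (a) gives
$$
\|(\langle f,\varphi_i\rangle)\|_\flat\lesssim\|f\|_{\operatorname{Co}Y},\qquad
\|(\langle f,\psi_i\rangle)\|_\natural=\|(\langle f,k_i\rangle)\|_\flat\lesssim\|f\|_{\operatorname{Co}Y}.
$$
Conversely, suppose $f\in\mathcal H^\infty$ and one of the two coefficient sequences lies in its sequence space. Then (iii) and (ii) give $f\in\operatorname{Co}Y$ and the reverse inequality. This proves (i). ∎

## 6. Two complements

### The range $\delta\le1$ is optimal

Let $X=\{0,1\}$ be discrete, with $\mu(\{0\})=\varepsilon>0$ and $\mu(\{1\})=1$. Take
$$\mathcal H=\mathbb C,\qquad \varphi_x=x,\qquad \nu=1,\qquad Y=L^\infty,\qquad \Gamma=1,$$
and cover $X$ by the single set $X$. Then $R(x,y)=xy$, the oscillation kernel is $\omega(x,y)=x$, and $[\omega]=1+\varepsilon$.

Given $\delta>1$, this Parseval frame has property $D(\delta,\nu,Y)$ once $\varepsilon<\delta-1$. But sampling at the point $0$ yields only the zero vector, so the conclusion of Theorem 1 fails.

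### Extension of a given frame expansion

The next statement contains [KSU, Theorem 2.50], because the maximal kernels used there are, by definition, envelopes of the sampled families.

**Corollary 6.** *Assume (A), (B), (1) and $\mu_i\ge D>0$ for all $i$. For $1\le r\le n$, let $(h_i^r)_i$ and $(g_i^r)_i$ have envelopes $P_r$ and $Q_r$ of finite $\mathcal A$-norm, with $P_r$ and $Q_r^t$ bounded on $Y$. Suppose that*
$$f=\sum_{r=1}^n\sum_i\langle f,g_i^r\rangle h_i^r\qquad(f\in\mathcal H).$$
*Then this expansion holds weak-star for all $f\in\mathcal H^\infty$. Such an $f$ lies in $\operatorname{Co}Y$ if and only if all $n$ coefficient sequences lie in $Y^\natural$, and*
$$\|f\|_{\operatorname{Co}Y}\asymp\sum_{r=1}^n\|(\langle f,g_i^r\rangle)_i\|_\natural .$$
*If the finite sequences are dense in $Y^\natural$, the expansion of each $f\in\operatorname{Co}Y$ converges in $\operatorname{Co}Y$.*

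*Proof.* Repeat each $U_i$ $n$ times, and index the new covering by the pairs $(i,r)$. It satisfies (1), and its $\natural$-quasi-norm is equivalent to the sum of the $n$ original ones. The families $(h_i^r)$ and $(g_i^r/\mu_i)$ have envelopes $\sum_rP_r$ and $D^{-1}\sum_rQ_r$. Lemma 5(c) gives the expansion, Lemma 5(a) bounds the coefficients, and Lemma 5(b) gives the converse bound and the convergence. ∎

## References

- **[FG]** H. G. Feichtinger, K. Gröchenig, Banach spaces related to integrable group representations and their atomic decompositions I, *J. Funct. Anal.* 86 (1989).
- **[FJ]** M. Frazier, B. Jawerth, A discrete transform and decompositions of distribution spaces, *J. Funct. Anal.* 93 (1990).
- **[FR]** M. Fornasier, H. Rauhut, Continuous frames, function spaces, and the discretization problem, *J. Fourier Anal. Appl.* 11 (2005).
- **[G]** K. Gröchenig, Describing functions: atomic decompositions versus frames, *Monatsh. Math.* 112 (1991).
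- **[GP]** K. Gröchenig, M. Piotrowski, Molecules in coorbit spaces and boundedness of operators, arXiv:0808.0643.
- **[HB]** N. Holighaus, P. Balazs, Discretization in generalized coorbit spaces: extensions, annotations and errata for "Continuous Frames, Function Spaces and the Discretization Problem" by M. Fornasier and H. Rauhut, arXiv:1702.06485.
- **[HV1]** N. Holighaus, F. Voigtlaender, Schur-type Banach modules of integral kernels acting on mixed-norm Lebesgue spaces, arXiv:2006.01083.
- **[HV2]** N. Holighaus, F. Voigtlaender, Coorbit theory of warped time-frequency systems in $\mathbb R^d$, arXiv:2208.01342.
- **[KSU]** H. Kempka, M. Schäfer, T. Ullrich, General coorbit space theory for quasi-Banach spaces and inhomogeneous function spaces with variable smoothness and integrability, arXiv:1506.07346.
- **[NS]** M. Z. Nashed, Q. Sun, Sampling and reconstruction of signals in a reproducing kernel subspace of $L^p(\mathbb R^d)$, arXiv:0911.0844.
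- **[R]** H. Rauhut, Coorbit space theory for quasi-Banach spaces, *Studia Math.* 180 (2007).
- **[RU]** H. Rauhut, T. Ullrich, Generalized coorbit space theory and inhomogeneous function spaces of Besov–Lizorkin–Triebel type, *J. Funct. Anal.* 260 (2011).
- **[RVV]** J. L. Romero, J. T. van Velthoven, F. Voigtlaender, On dual molecules and convolution-dominated operators, *J. Funct. Anal.* 280 (2021); arXiv:2001.09609.
- **[VV]** J. T. van Velthoven, F. Voigtlaender, Coorbit spaces associated to quasi-Banach function spaces and their molecular decomposition, arXiv:2203.07959.
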